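\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\newtheorem*{question}{Question}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Can}{Can}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{Coarse geometry of homeomorphism groups:\\ Stable and unstable Stone spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
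\maketitle

\begin{abstract}
Domat, Hoganson and Lyman showed that the homeomorphism groups of countable Stone spaces form three coarse equivalence classes. We study the same problem for all second countable Stone spaces. For stable spaces there are exactly five classes. We give a model for each, and a combinatorial rule that decides the class of a given space. In particular, every unbounded group in this family that has a quasi-isometry type is quasi-isometric to the Hamming cube.

Without stability no such classification is possible. Every $\Z^d$ occurs as a quasi-isometry type, and the locally bounded groups form continuum many coarse equivalence classes, which cannot be classified by countable structures.
\end{abstract}

\section{Introduction}

In this paper a \emph{Stone space} is a space homeomorphic to a closed subset of the Cantor set. The group $\Homeo(X)$ of such a space is Polish in the compact-open topology, so it carries the canonical coarse structure of Rosendal \cite{Ros22}. Domat, Hoganson and Lyman \cite[Theorem A]{DHL} proved that for countable $X$ it is coarsely equivalent to one of three spaces: a point, the Hamming cube $H$ of finitely supported binary sequences, or the set $L$ of leaves of the regular one-ended tree of countably infinite valence. They point to general Stone spaces as a natural object of study. We classify the groups of all stable spaces, and show that no comparable classification exists for the others.

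A clopen neighborhood $U$ of $x$ is \emph{stable}, with \emph{center} $x$, if every smaller clopen neighborhood of $x$ is homeomorphic to $U$ by a homeomorphism fixing $x$. The space $X$ is \emph{stable} if every point has such a neighborhood \cite{MR,BDR}. The \emph{type} of a point is the homeomorphism class of its stable neighborhoods. We write $s\prec t$ if points of type $t$ are accumulation points of points of type $s$.

A stable space has a \emph{reduced partition} $X=P_1\sqcup\dots\sqcup P_n$: each $P_i$ is a stable neighborhood of a point $x_i$, and the types $t_i$ of these points satisfy $t_i\not\prec t_j$ for $i\ne j$. Fix one, and put
\[ N(s)=\{i: s\prec t_i\}. \]
Call $s$ \emph{shared} if $|N(s)|\ge2$, and let $\cT$ be the set of shared types. For $F\subset\cT$, let $\Gamma_F(s)$ be the graph on $N(s)$ in which $i$ and $j$ are adjacent if some $t\in F$ has $s\prec t$ and $i,j\in N(t)$. A shared type $s$ is \emph{essential} if $\Gamma_\cT(s)$ is disconnected. The set $F$ \emph{spans} if $\Gamma_F(s)$ is connected for every $s\in\cT\setminus F$. A spanning set contains all essential types.

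Finally, let $W$ be the space of finitely supported sequences $(z_k)_{k\ge1}$ in $H$, with the metric $\sum_k k\,d(z_k,z_k')$. We abbreviate ``coarsely bounded'' to CB.

\begin{thmA}
Let $X$ be a stable Stone space, and let $e\in\{0,1,\dots,\infty\}$ be the number of essential types.
\begin{enumerate}
\item If some finite set spans and $e=0$, then $\Homeo(X)$ is CB.
\item If some finite set spans and $e>0$, then $\Homeo(X)$ is quasi-isometric to $H$.
\item If no finite set spans and $e=0$, then $\Homeo(X)$ is coarsely equivalent to $L$.
\item If no finite set spans and $0<e<\infty$, then $\Homeo(X)$ is coarsely equivalent to $H\times L$.
\item If $e=\infty$, then $\Homeo(X)$ is coarsely equivalent to $W$.
\end{enumerate}
All five cases occur, and no two of the models are coarsely equivalent. The same holds when $X$ is marked with countably many closed subsets that all homeomorphisms must preserve.
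\end{thmA}

The countable space $X_{\alpha,n}=\omega^\alpha\cdot n+1$ is stable. For $n>1$ its shared types are the Cantor--Bendixson ranks $\beta<\alpha$, and $\beta$ is essential exactly when $\beta+1=\alpha$. So Theorem A contains \cite[Theorem A]{DHL}. The marked version covers the groups $\Homeo(E,E_g)$ attached to the end spaces of stable surfaces.

\begin{corB}
If $X$ is stable, then $\Homeo(X)$ is locally CB. It is CB generated if and only if some finite set spans. Its asymptotic dimension is $0$ if $e=0$ and is infinite otherwise.
\end{corB}

\begin{proof}
All five models are metric spaces, and only the first two are coarsely equivalent to connected graphs; now use (R3) below. The space $L$ is an ultrametric space. The cube $H$ contains an isometric copy of $\N^d$ for every $d$, given by initial segments of $d$ disjoint infinite sets of coordinates.
\end{proof}

It is natural to hope that stability is only a convenience, and that a finite list of models serves for all Stone spaces. This is false.

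\begin{thmC}\leavevmode
\begin{enumerate}
\item For every $d\ge1$ there is a Stone space $X$ such that $\Homeo(X)$ is CB generated and quasi-isometric to $\Z^d$.
\item There are Stone spaces $X_\xi$, indexed by $\xi\in\prod_{k\ge1}\{0,\dots,k\}$, such that each $\Homeo(X_\xi)$ is locally CB, and $\Homeo(X_\xi)$ is coarsely equivalent to $\Homeo(X_{\xi'})$ if and only if $\sup_k|\xi_k-\xi_k'|<\infty$.
\end{enumerate}
\end{thmC}

These spaces carry no marking. By the first statement, there are infinitely many quasi-isometry types and every finite asymptotic dimension occurs. For the next statement, code a Stone space by its countable Boolean algebra of clopen sets.

\begin{corD}
The locally CB groups $\Homeo(X)$ form exactly $2^{\aleph_0}$ coarse equivalence classes. No Borel assignment of countable structures to the spaces $X$ is a complete invariant for these classes. More generally, coarse equivalence of these groups is not Borel reducible to the orbit relation of any Borel action of a Polish group.
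\end{corD}

\begin{proof}
There are $2^{\aleph_0}$ Stone spaces, and the relation $\sup_k|\xi_k-\xi'_k|<\infty$ has $2^{\aleph_0}$ classes. This relation is a complete $K_\sigma$ equivalence relation \cite{Ros05}. Hence, by the theorem of Kechris and Louveau \cite{KL}, it is not Borel reducible to any such orbit relation. The map $\xi\mapsto X_\xi$ is Borel, since the construction in Section~\ref{sec:unstable} is a recursion in which one may always take the first admissible choice from a fixed countable list.
\end{proof}

Thus the coarse types of these groups are harder to classify than the spaces themselves, which are determined by countable Boolean algebras.

\subsection{A guiding example}

Let $C$ be a Cantor set, and let $C_0$ be a Cantor set with isolated points accumulating at each of its points. Let $P_1$ be a Cantor set together with a sequence of isolated points converging to one of its points, $x_1$. Let $P_2$ and $P_3$ each be the one-point compactification of infinitely many copies of $C\sqcup C_0$. The group of $X=P_1\sqcup P_2\sqcup P_3$ is modeled by the images of this partition. One step transfers a stable neighborhood from one part to another.

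Any finite set of isolated points can pass from the second part to the third in two steps. Its union with a copy of $C_0$ is again a copy of $C_0$, so we transfer the union and then return the copy. The first part cannot receive a copy of $C_0$, and a copy of $C$ cannot carry isolated points. So isolated points enter and leave the first part one at a time.

Accordingly, the graph $\Gamma_\cT(s)$ for the isolated type $s$ has components $\{1\}$ and $\{2,3\}$. Recording the component assigned to each isolated point gives a quasi-isometry from $\Homeo(X)$ to $H$. The group $\Homeo(P_2\sqcup P_3)$, on the other hand, is CB.

\subsection{History and motivation}

Mann and Rafi \cite{MR} introduced stable neighborhoods in their study of big mapping class groups. Their two obstructions to CB generation, limit type and infinite rank, are the precursors of our spanning condition. Bestvina, Domat and Rafi \cite{BDR} proved automatic continuity for the groups of stable marked Stone spaces. Branman, Domat, Hoganson and Lyman \cite{BDHL} built graphs of partitions for countable $X$, and \cite{DHL} identified their geometry. For asymptotic dimension and geometric models in the surface case, see \cite{GRV,KS}.

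Our proof of Theorem A takes three things from \cite{DHL}: the two-step transfer above, the back-and-forth method for producing bijections, and the bi-Lipschitz equivalence of Hamming graphs over finite alphabets. The new difficulty is that different types can move between different sets of parts, and that infinitely many of them can contribute to the geometry.

For Theorem C we use the monoid-valued measures of Vaught and Dobbertin \cite{Vau,Dob}. Ketonen's theorem \cite{Ket} is the classical evidence that general Stone spaces are complicated. The first construction combines a dimension group with infinitesimals \cite{EHS} and a flux homomorphism of the kind used in \cite{APV}. The counting invariant in the second is modeled on Kolmogorov's approximative dimension \cite{Kol}. Thomas \cite{Tho} found the same $K_\sigma$ relation in the quasi-isometry problem for locally finite graphs.

\subsection{Organization and outline}

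Section~\ref{sec:background} collects background. Section~\ref{sec:model} models the group of a stable space by a space of labelings. Section~\ref{sec:stable} puts coordinates on this model and proves Theorem A. Section~\ref{sec:unstable} proves Theorem C, first for spaces with colored points; Theorem A is used to remove the colors. Section~\ref{sec:ahead} records what remains open.

\section{Background}\label{sec:background}

\subsection{Coarse geometry}

A subset of a Polish group $G$ is CB if it has finite diameter in every continuous left-invariant pseudometric. A set of pairs $(g,h)$ is \emph{controlled} if the elements $g^{-1}h$ form a CB set. A map of coarse spaces is a \emph{coarse equivalence} if it has coarsely dense image, and a set of pairs is controlled exactly when its image is. We use the following results of \cite{Ros22}.
\begin{itemize}
\item[(R1)] A set $A$ is CB if and only if it is \emph{$V$-bounded} for every identity neighborhood $V$, meaning that $A\subset(FV)^m$ for some finite $F\subset G$ and some $m$ (Proposition 2.15).
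\item[(R2)] A continuous surjective homomorphism of Polish groups with CB kernel is a coarse equivalence (Proposition 4.37).
\item[(R3)] The group $G$ is locally CB if and only if its coarse structure is metrizable. It is CB generated if and only if it is coarsely equivalent to a connected graph, and the equivalence is then a quasi-isometry (Theorems 2.38 and 2.40, Lemma 2.66).
\end{itemize}
The inclusion of an open subgroup of finite index is also a coarse equivalence, since continuous isometric actions of the subgroup can be induced to $G$.

\begin{lem}\label{lem:orbit}
Let $G$ act transitively on a set $\Omega$, and let $o\in\Omega$ have open stabilizer. Suppose that $\Omega\times\Omega$ is the union of a directed family of invariant, reflexive, symmetric relations $\cE_i$, and that each $\cE_i\circ\cE_i$ lies in some $\cE_j$. Declare the subsets of the $\cE_i$ to be controlled. If every set $\{g:(o,go)\in\cE_i\}$ is CB, then $g\mapsto go$ is a coarse equivalence.
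\end{lem}

\begin{proof}
The map is onto, and preimages of controlled sets are controlled by hypothesis. Conversely, let $V$ be the stabilizer of $o$. A CB set lies in some $(FV)^m$. Choose $i$ with $(o,fo)\in\cE_i$ for all $f\in F$. Then $(o,go)$ lies in the $m$-fold composite of $\cE_i$ for all $g\in(FV)^m$.
\end{proof}

\subsection{Stable neighborhoods}

When $X$ is marked, all homeomorphisms between clopen sets are required to respect the marking. A \emph{copy} of $A$ is a clopen set homeomorphic to $A$. For clopen $A\subset X$ we regard $\Homeo(A)$ as a subgroup of $\Homeo(X)$. For a clopen partition $\cQ$, put $G_\cQ=\prod_{Q\in\cQ}\Homeo(Q)$. These subgroups form a neighborhood basis of the identity.

A \emph{swap} is an involution that exchanges two disjoint clopen sets and fixes everything else. If $A'$ is a copy of $A$ disjoint from $A\cup B$, then any homeomorphism $A\to B$ extends to a product of two swaps supported in $A\cup A'\cup B$: swap $A$ with $A'$, and then $A'$ with $B$. We call this \emph{passing through $A'$}.

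The facts in this subsection are essentially in \cite{MR,BDR}. We include the short proofs.

\begin{lem}\label{lem:absorb}
If every neighborhood of $x$ contains a copy of $A$ missing $x$, then for every clopen neighborhood $U$ of $x$ there is a homeomorphism $U\sqcup A\to U$ fixing $x$.
\end{lem}

\begin{proof}
Choose disjoint copies $A_1,A_2,\dots$ of $A$ in $U\setminus\{x\}$ converging to $x$. Send $A$ to $A_1$, send each $A_k$ to $A_{k+1}$, and fix the rest.
\end{proof}

Write $U_t$ for a stable neighborhood of a point of type $t$.

\begin{lem}\label{lem:types}
Let $X$ be stable.
\begin{enumerate}
\item The relation $\prec$ is well defined and transitive. Every point of $U_t$ other than its center has type $\prec t$.
\item Every clopen set is a finite disjoint union of stable neighborhoods.
\item If every point of a clopen set $A$ has type $\prec t$, then $U_t\sqcup A\cong U_t$, fixing the center.
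\item There are countably many types, and $X$ has a reduced partition.
\end{enumerate}
\end{lem}

\begin{proof}
If $U_t$ contains a point of type $s$ other than its center, then so does every neighborhood of the center. Hence $s\prec t$ exactly when $U_t$ contains infinitely many points of type $s$, and (1) follows.

For (2), cover the set by finitely many stable neighborhoods contained in it, with distinct centers. Shrink them to a clopen partition in which each keeps its center. Statement (3) follows from (2) and Lemma~\ref{lem:absorb}. There are only countably many clopen sets, hence countably many types. By (3), a partition of $X$ into as few stable neighborhoods as possible is reduced.
\end{proof}

\begin{lem}\label{lem:CB}
If $U$ is a stable neighborhood of $x$, then $\Homeo(U)$ is CB.
\end{lem}

\begin{proof}
Every identity neighborhood contains $V=\Homeo(U')$ for some clopen neighborhood $U'$ of $x$. Put $A=U\setminus U'$. Every neighborhood of $x$ contains a copy of $A$ missing $x$. Let $f$ swap $A$ with such a copy $A'\subset U'$.

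Let $g\in\Homeo(U)$. One of $gx$ and $fgx$ lies in $U'$, and an element of $V$ returns it to $x$. So it suffices to treat those $g$ that fix $x$. Let $v\in V$ swap $A'$ with a copy of $A$ in $U'\setminus(A'\cup gA\cup\{x\})$. Then $vgA$ misses $A'$, so $fvgA\subset U'\setminus\{x\}$. Passing through one more copy of $A$ gives $v'\in V$ with $v'fvg=f$ on $A$. Thus $fv'fvg\in V$, and (R1) applies.
\end{proof}

We need two constructions. Let $\Sigma(B_1,B_2,\dots)$ be the one-point compactification of the disjoint union of infinitely many copies of each $B_i$, and call the added point its \emph{top}. Let $\Can(B)$ be the space with a copy of $B$ at each vertex of the rooted binary tree, compactified by the ends of the tree. By Lemma~\ref{lem:absorb}, these spaces are stable neighborhoods of the top and of each end, respectively. Moreover, $\Can(B)\sqcup A\cong\Can(B)$ for every clopen $A\subset\Can(B)$.

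Let $C$ be the Cantor set and $X_{0,1}$ a point. For $k\ge0$, define the stable spaces
\[ C_k=\Can(X_{k,1}),\qquad T_k=\Sigma(C,C_k),\qquad S=\Can(\Sigma(C,C_0,C_1,\dots)). \]
Let $c$ be the type of the points of $C$, and let $c_k$ be the type of the ends of $C_k$. These types are distinct; each precedes itself and none of the others. The top of $T_k$ has the following property, which holds at no other point of $S$ or of any $T_l$:
\begin{equation}\label{eq:top}
\text{points of type $c$ accumulate there, and points of type $c_l$ do so exactly for $l=k$.}
\end{equation}

\subsection{The model spaces}

Given pointed connected graphs $Z_1,Z_2,\dots$, let $\bigoplus Z_k$ be the set of sequences of vertices that are eventually the basepoint, with the metric $\sum_k k\,d(z_k,z'_k)$. A set of pairs is controlled exactly when, for some $K$, the two members of each pair agree beyond coordinate $K$ and are uniformly close in the first $K$ coordinates. So the coarse type is unchanged if we delete all one-point factors, delete finitely many bounded factors, or change each factor by a pointed bi-Lipschitz bijection.

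We have $W=\bigoplus H$. If $K_\omega$ is the countably infinite complete graph, then $L$ is coarsely equivalent to $\bigoplus K_\omega$.

Let $H_m$ be the Hamming graph of finitely supported sequences in $\Z/m\Z$. It is shown in \cite[Section 4.2]{DHL} that for each $m\ge2$ there is a bi-Lipschitz bijection $H_m\to H$. Since $H\times H\cong H$, the same holds for any finite product of such graphs. By homogeneity, the bijection can be taken to be pointed.

\begin{lem}\label{lem:distinct}
No two of a point, $H$, $L$, $H\times L$ and $W$ are coarsely equivalent.
\end{lem}

\begin{proof}
Let $B_r$ be the set of points that can be reached from the basepoint by steps of length at most $r$. Each of the following properties is a coarse invariant. Only the point is bounded. Of the other four spaces, only $H$ equals some $B_r$. Of the last three, only $L$ has every $B_r$ bounded. Finally, in $H\times L$ there is an $r_0$ such that each $B_r$ lies in a bounded neighborhood of $B_{r_0}$. This fails in $W$, where $B_r$ is the product of the first $\lfloor r\rfloor$ factors.
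\end{proof}

\section{The space of labelings}\label{sec:model}

In this section and the next, $X$ is stable and possibly marked, and $\cP=\{P_1,\dots,P_n\}$ is a reduced partition. Write $\tau(x)$ for the type of $x$. Note that $N(t_i)\subset\{i\}$, and that $s\prec t$ implies $N(s)\supset N(t)$ and $\Gamma_F(s)\supset\Gamma_F(t)$.

The points $x$ with $N(\tau(x))=\varnothing$ are among the $x_i$, so they form a finite invariant set. Let $G$ be its pointwise stabilizer. This subgroup has finite index and contains $G_\cP$, so it is coarsely equivalent to $\Homeo(X)$.

\begin{DEF}
A \emph{labeling} is a continuous map $q\colon X\to\{1,\dots,n\}$ with $q(x_i)=i$ for all $i$ and $q(x)\in N(\tau(x))$ for every other point $x$. Let $\Omega$ be the countable set of labelings, and let $q_0$ be the labeling equal to $i$ on $P_i$.

For $t\in\cT$ and distinct $i,j\in N(t)$, a \emph{$t$-move} changes the value of a labeling from $i$ to $j$ on a copy of $U_t$.
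\end{DEF}

A $t$-move produces a labeling, because every point of $U_t$ has type $t$ or type $\prec t$. The group $G$ acts on $\Omega$ by $gq=q\circ g^{-1}$. By Lemma~\ref{lem:types}(3), each set $q^{-1}(i)$ is homeomorphic to $P_i$ by a homeomorphism fixing $x_i$. So the action is transitive. The stabilizer of $q_0$ is $G_\cP$, which is open, and is CB by Lemma~\ref{lem:CB}.

If $q(x)\neq q'(x)$, then $\tau(x)$ is shared. For $F\subset\cT$, put
\[ D_F(q,q')=\{x: q(x)\ne q'(x),\text{ and these lie in different components of }\Gamma_F(\tau(x))\}. \]
This set decreases as $F$ grows, and $D_F(q,q'')\subset D_F(q,q')\cup D_F(q',q'')$. If $t\in F$ and $q'$ is obtained from $q$ by a $t$-move, then $D_F(q,q')$ contains at most the center of the relabeled set.

For finite $F\subset\cT$ and $R\in\N$, let $\cE_{F,R}$ consist of the pairs $(q,q')$ for which $D_F(q,q')$ has at most $R$ points, all with types in $F$.

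\begin{prop}\label{prop:model}
The relations $\cE_{F,R}$ cover $\Omega\times\Omega$, and they define a coarse structure for which $g\mapsto gq_0$ is a coarse equivalence $G\to\Omega$.
\end{prop}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:orbit}. The relations are invariant and directed, and $\cE_{F,R}\circ\cE_{F,R}\subset\cE_{F,2R}$. Given $q$ and $q'$, partition $\{q\ne q'\}$ into stable neighborhoods on which both are constant, and let $F$ be the set of types of the centers. Then $D_F(q,q')$ consists of centers. So the relations cover $\Omega\times\Omega$.

For fixed $t,i,j$, the pairs $(q,q')$ related by a $t$-move from $i$ to $j$ form a single $G$-orbit. Indeed, such a pair partitions $X$ into a copy of $U_t$, the set $q'^{-1}(i)\cong P_i$, and the sets $q^{-1}(l)\cong P_l$ for $l\ne i$. Hence the elements $g$ for which $gq_0$ is at most $m$ moves from $q_0$, with types in a given finite set, lie in a finite union of products of $m$ double cosets of $G_\cP$. They therefore form a CB set. It remains to join any pair $(q,q')\in\cE_{F,R}$ by a bounded number of moves with types in $F$.

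First change $q$ to $q'$ on small disjoint stable neighborhoods of the points of $D_F(q,q')$. This takes at most $R$ moves, and afterwards $D_F(q,q')=\varnothing$.

Now partition $\{q\ne q'\}$ into stable neighborhoods on which both labelings are constant. For each center $y$, choose a path $q(y)=i_0,i_1,\dots,i_r=q'(y)$ in $\Gamma_F(\tau(y))$ with $r<n$, and types $s_1,\dots,s_r\in F$ with $\tau(y)\prec s_l$ and $i_{l-1},i_l\in N(s_l)$. Call this data a \emph{route}. The number of possible routes depends only on $F$ and $n$.

Let $A$ be the union of the neighborhoods with a given route. Every point of $A$ has type $\prec s_l$ for each $l$. Suppose that $A$ currently has label $i_{l-1}$. Since $s_l\prec t_{i_{l-1}}$ and $x_{i_{l-1}}\notin A$, there is a copy $U$ of $U_{s_l}$ that is disjoint from $A$ and has the same label. By Lemma~\ref{lem:types}(3), $A\sqcup U\cong U_{s_l}$. One move gives $A\sqcup U$ the label $i_l$, and a second restores the label of $U$. Each route therefore costs at most $2n$ moves.
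\end{proof}

\section{The stable case}\label{sec:stable}

We identify $\Omega$ with a sum $\bigoplus Z_k$ by filtering it with equivalence relations.

\subsection{Coordinates on the space of labelings}

Choose finite sets $\varnothing=\cS_0\subset\cS_1\subset\cdots$ whose union is the set of essential types. If $e=\infty$, make them strictly increasing. If $e<\infty$, let $\cS_1$ contain all essential types. Then choose finite sets $\varnothing=F_0\subset F_1\subset\cdots$ with union $\cT$, such that $\cS_k\subset F_k$ and $\Gamma_{F_k}(s)=\Gamma_\cT(s)$ for all $s\in\cS_k$.

Write $q\equiv_kq'$ if every point of $D_{F_k}(q,q')$ has type in $\cS_k$. These are increasing, $G$-invariant equivalence relations, and $\equiv_0$ is equality. If $q\equiv_kq'$, then $D_{F_k}(q,q')=D_\cT(q,q')$. The set $D_\cT(q,q')$ is always finite, by Proposition~\ref{prop:model}, and its points have essential types.

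\begin{lem}\label{lem:cofinal}
A subset of $\Omega\times\Omega$ is controlled if and only if there are $k$ and $R$ such that all its pairs satisfy $q\equiv_kq'$ and $|D_\cT(q,q')|\le R$. Moreover, some $\equiv_k$ has only one class if and only if some finite set spans.
\end{lem}

\begin{proof}
Pairs as in the statement lie in $\cE_{F_k,R}$. Conversely, let $F\subset\cT$ be finite. Choose $k$ so that $F\subset F_k$, so that $\cS_k$ contains the essential types in $F$, and so that $\Gamma_{F_k}(s)=\Gamma_\cT(s)$ for all $s\in F$. Suppose that all points of $D_F(q,q')$ have types in $F$. Then $D_{F_k}(q,q')=D_\cT(q,q')\subset D_F(q,q')$, and so $q\equiv_kq'$. This proves the first claim.

If $F$ spans, then the supposition holds for every pair, so $\equiv_k$ has one class. Conversely, suppose that $\equiv_k$ has one class. Let $s\in\cT\setminus F_k$ and $i,j\in N(s)$. There are labelings that take the values $i$ and $j$ at the same point of type $s$. That point is not in $D_{F_k}$, so $i$ and $j$ lie in one component of $\Gamma_{F_k}(s)$. Thus $F_k$ spans.
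\end{proof}

An essential type $s$ has $s\not\prec s$, since otherwise $\Gamma_\cT(s)$ would be complete. So the points of type $s$ form a discrete set. This set is countably infinite, as it accumulates at some $x_i$.

For $q\in\Omega$, let $\pi_k(q)$ be the function that assigns to each point $x$ with $\tau(x)\in\cS_k\setminus\cS_{k-1}$ the component of $\Gamma_\cT(\tau(x))$ containing $q(x)$. Let $\cH_k$ be the Hamming graph of all such component-valued functions that differ from $\pi_k(q_0)$ at finitely many points. Then $\pi_k$ maps $\Omega$ to $\cH_k$. If $\cS_k\neq\cS_{k-1}$, then $\cH_k$ is a finite product of graphs $H_m$ with $m\ge2$. Otherwise it is a point.

\begin{lem}\label{lem:coordinate}
For each $k\ge1$ there are a pointed graph $Z_k$ and a pointed map $\beta_k\colon\Omega\to Z_k$ whose restriction to each $\equiv_k$-class is onto, with the $\equiv_{k-1}$-classes as its fibers. If $\cS_k\ne\cS_{k-1}$, then $Z_k=\cH_k$ and $d(\beta_k(q),\pi_k(q))\le1$ for all $q$. Otherwise $Z_k$ is a point or $K_\omega$.
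\end{lem}

\begin{proof}
Fix an $\equiv_k$-class, and let $Z$ be the countable set of $\equiv_{k-1}$-classes in it.

Suppose that $\cS_k\ne\cS_{k-1}$. The map $\pi_k$ is constant on $\equiv_{k-1}$-classes, so it induces a map $\pi\colon Z\to\cH_k$. Let $x$ have type in $\cS_k\setminus\cS_{k-1}$. A move on a small stable neighborhood of $x$ stays in the $\equiv_k$-class, changes the $x$-coordinate of $\pi_k$ to any desired value, and changes no other coordinate. So $\pi$ is onto.

Every vertex of $\cH_k$ has infinitely many neighbors. Hence each $z\in Z$ has infinitely many $h\in\cH_k$ adjacent to $\pi(z)$, and each $h$ has infinitely many such $z$. A back-and-forth construction now gives a bijection $Z\to\cH_k$ within distance $1$ of $\pi$. In the class of $q_0$, we begin by matching the basepoints.

Now suppose that $\cS_k=\cS_{k-1}$. By transitivity of $G$, the size of $Z$ does not depend on the class chosen. It suffices to show that $Z$ is infinite if it has more than one element. In that case there are $q\equiv_kq'$ in the class and a point $x\in D_{F_{k-1}}(q,q')$ of type $s\notin\cS_k$. The labels $i=q(x)$ and $j=q'(x)$ are connected in $\Gamma_{F_k}(s)$ but not in $\Gamma_{F_{k-1}}(s)$.

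Since $s\prec t_i$, the set $q^{-1}(i)$ contains infinitely many disjoint copies of $U_s$. Let $q_a$, for $a=1,2,\dots$, be obtained from $q$ by giving the $a$th copy the label $j$. Then $D_{F_k}(q,q_a)=\varnothing$. For $a\ne b$, the set $D_{F_{k-1}}(q_a,q_b)$ contains the center of the $a$th copy. So the $q_a$ represent distinct elements of $Z$.
\end{proof}

\begin{prop}\label{prop:sum}
The map $\beta=(\beta_k)_{k\ge1}\colon\Omega\to\bigoplus Z_k$ is a bijective coarse equivalence.
\end{prop}

\begin{proof}
Any two labelings are $\equiv_l$-related for large $l$. Descending induction using Lemma~\ref{lem:coordinate} then shows that $q\equiv_kq'$ if and only if $\beta_l(q)=\beta_l(q')$ for all $l>k$. So $\beta(q)$ is finitely supported and $\beta$ is injective. To realize a sequence supported in $\{1,\dots,k\}$, start from the $\equiv_k$-class of $q_0$ and choose successively smaller classes. Thus $\beta$ is onto.

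If $q\equiv_kq'$, then
\[ |D_\cT(q,q')|=\sum_{l\le k}d(\pi_l(q),\pi_l(q')), \]
and this differs from $\sum_{l\le k}d(\beta_l(q),\beta_l(q'))$ by at most $2k$. By Lemma~\ref{lem:cofinal}, the controlled sets on the two sides correspond.
\end{proof}

\subsection{Assembling the pieces}

\begin{proof}[Proof of Theorem A]
By Propositions~\ref{prop:model} and~\ref{prop:sum}, $\Homeo(X)$ is coarsely equivalent to $\bigoplus Z_k$. If $e=\infty$, then every $Z_k$ is bi-Lipschitz equivalent to $H$, and we obtain $W$.

Suppose that $e<\infty$. If $e>0$, then $Z_1$ is bi-Lipschitz equivalent to $H$. All other factors are points or copies of $K_\omega$. Infinitely many are copies of $K_\omega$ exactly when no $\equiv_k$ has a single class. By Lemma~\ref{lem:cofinal}, this happens exactly when no finite set spans. This gives cases (1)--(4), and in case (2) the equivalence is a quasi-isometry by (R3). The models are distinct by Lemma~\ref{lem:distinct}.

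The spaces $X_{1,1}$, $X_{1,2}$ and $X_{\omega,2}$ realize the first three cases. For (4), take two copies of $\Sigma(T_0,C_1,C_2,\dots)$. The top of $T_0$ gives the only essential type, and every spanning set contains all $c_k$ with $k\ge1$. For (5), take two copies of $\Sigma(T_0,T_1,\dots)$. The top of each $T_k$ gives an essential type.
\end{proof}

\section{The unstable case}\label{sec:unstable}

A \emph{colored space} is a Stone space whose isolated points are dense and are divided into \emph{color classes} $E_1,E_2,\dots$. We mark it by the closures of these classes, so that homeomorphisms preserve colors.

\subsection{Removing colors}

\begin{prop}\label{prop:uncolor}
For every infinite colored space $Y$ there is an unmarked Stone space $X$ such that $\Homeo(X)$ is coarsely equivalent to $\Homeo(Y)$.
\end{prop}

\begin{proof}
Replace each isolated point $y\in E_k$ by a clopen \emph{block} $T_k\sqcup S$, and call the result $X$. If $\rho\colon X\to Y$ collapses the blocks, then the basic neighborhoods of a non-isolated point of $Y$ are the $\rho$-preimages of its neighborhoods in $Y$. Identifying $y$ with the top of its $T_k$ embeds $Y$ in $X$ as a closed set.

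Points of every type $c_l$ accumulate at each non-isolated point of $Y$. So $E_k$ is exactly the set of points of $X$ with property \eqref{eq:top}. Restriction therefore defines a continuous homomorphism $\Homeo(X)\to\Homeo(Y)$. It is onto, since we can lift block by block. By (R2), it suffices to show that its kernel $K$ is CB.

Let $V$ be an identity neighborhood. Partition $Y$ into isolated points $y_1,\dots,y_r$ and infinite clopen sets $Y_1,\dots,Y_m$, so finely that $V$ contains $V_0=\prod_j\Homeo(Q_j)$, where $Q_j=\rho^{-1}(Y_j)$. Each $Q_j$ contains infinitely many blocks. Fix a copy $S_j$ of $S$ in one of them. Let $X_1$ be the union of the sets $S_j$ and the blocks at $y_1,\dots,y_r$. Then
\[ X_1\cong T_{k_1}\sqcup\dots\sqcup T_{k_r}\sqcup S, \]
and this is a reduced partition of a stable space. Put $F=\{c,c_{k_1},\dots,c_{k_r}\}$ if $r>0$, and $F=\varnothing$ otherwise. A shared type $s$ that occurs in $T_{k_j}$ precedes $c$ or $c_{k_j}$, and both of these occur in $S$. So in $\Gamma_F(s)$ every vertex is joined to the index of $S$. By Theorem A(1), $\Homeo(X_1)$ is CB.

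We claim that $K\subset V_0\Homeo(X_1)V_0$, which finishes the proof. A clopen set disjoint from $Y$ meets only finitely many blocks, and it is a finite disjoint union of copies of clopen subsets of $S$. If it contains a copy of $S$, it is therefore homeomorphic to $S$.

Let $g\in K$. The set $Q_j\setminus g^{-1}Q_j$ misses $Y$. Let $A_j$ be its union with a disjoint copy of $S$ in $Q_j\setminus Y$. Both $A_j$ and $Q_j\setminus g(Q_j\setminus A_j)$ miss $Y$ and contain a copy of $S$, so both are homeomorphic to $S$. Hence some $v\in V_0$ agrees with $g$ on every $Q_j\setminus A_j$. Passing through further copies of $S$ gives $w\in V_0$ with $wA_j=S_j$ for all $j$. Then $wv^{-1}gw^{-1}\in\Homeo(X_1)$.
\end{proof}

\subsection{Prescribing the colors}

The \emph{count} of a clopen set $A$ in a colored space is the sequence $\nu(A)=(|A\cap E_k|)_{k\ge1}$. Sequences are ordered coordinatewise. Call a countable group $\Xi$ of integer sequences \emph{admissible} if it contains the finitely supported sequences and has interpolation: whenever $a_1,a_2\le b_1,b_2$ in $\Xi$, some $z\in\Xi$ has $a_1,a_2\le z\le b_1,b_2$. Let $\Xi^+$ be the set of nonnegative elements. The next lemma is a case of the theorems of Dobbertin and Vaught \cite{Dob,Vau}.

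\begin{lem}\label{lem:counts}
If $\Xi$ is admissible, there are colored spaces $Y(a)$, for $a\in\Xi^+$, with the following properties.
\begin{enumerate}
\item We have $\nu(Y(a))=a$, and every clopen subset has count in $\Xi^+$.
\item If $A$ is clopen, $b\in\Xi^+$ and $b\le\nu(A)$, then $A$ has a clopen subset with count $b$.
\item Clopen subsets of these spaces with equal counts are homeomorphic.
\end{enumerate}
In particular, $Y(a)\sqcup Y(b)\cong Y(a+b)$.
\end{lem}

\begin{proof}
Interpolation is equivalent to the refinement property: if $\sum a_i=\sum b_j$ in $\Xi^+$, then some matrix over $\Xi^+$ has row sums $a_i$ and column sums $b_j$. We build finite Boolean algebras whose atoms have nonzero weights in $\Xi^+$, starting from a single atom of weight $a$. Given an element $A$ and $b\in\Xi^+$ at most its weight, refinement lets us split the atoms below $A$ so that $A$ contains an element of weight $b$. Meet these countably many requirements in turn, and let $Y(a)$ be the Stone space of the union.

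Statements (1) and (2) hold for weights. By (2), a back-and-forth construction gives a weight-preserving homeomorphism between any two clopen sets of equal weight. A clopen set whose weight is the $k$th unit vector cannot be split, so it is an isolated point. Give it color $k$. By (2), the weight of every clopen set is its count. In particular, every nonempty clopen set contains a colored point.
\end{proof}

\subsection{Free abelian groups}

We prove Theorem C(1). The space will carry a finite measure $r$ and a $\Z^d$-valued charge $\lambda$. The charge can flow between two special points, and finiteness of the measure will bound all other motion.

Let $v_1,v_2,\dots$ run periodically through the standard basis vectors of $\Z^d$ and their negatives. Let $\Xi$ consist of the integer sequences $a$ for which there are $r\in\mathbb Q$ and $\lambda\in\Z^d$ with
\[ a_k=r\cdot k!+\langle\lambda,v_k\rangle\quad\text{for all large }k. \]
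The pair $(r,\lambda)$ is determined by $a$. If $a\ge0$, then either $r>0$ or $a$ is finitely supported.

The group $\Xi$ is admissible. Indeed, let $a_1,a_2\le b_1,b_2$. If some $a_i$ and $b_j$ have the same $r$, then they eventually agree, and $a_i$ interpolates for large $k$. Otherwise, a sequence with an intermediate value of $r$ interpolates for large $k$. In both cases we then correct finitely many coordinates.

Let $R=\Can(\Sigma(\text{one point of each color}))$. A \emph{piece} is a space $A=A_0\sqcup A_1$, where $A_0$ is a finite disjoint union of clopen subsets of the spaces $Y(a)$, and $A_1$ is a finite disjoint union of clopen subsets of $R$. Every color accumulates at each non-isolated point of $A_1$, and no color accumulates in $A_0$. So the decomposition is canonical up to finitely many isolated points. The parameters $r(A)$ and $\lambda(A)$ of $\nu(A_0)$ are therefore additive homeomorphism invariants of $A$.

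Call $A$ \emph{full} if $A_1$ is uncountable, in which case $A_1\cong R$. Full pieces exist with any parameters $(r,\lambda)$ such that $r>0$. They have the following properties.
\begin{itemize}
\item[(a)] Full pieces with equal parameters are homeomorphic. Indeed, after moving finitely many isolated points into the second summands, the first summands have equal counts.
\item[(b)] A full piece $B$ contains a copy of every piece $A$ with $r(A)<r(B)$. Indeed, by (a), $B$ is the disjoint union of $A$ and a suitable full piece.
\end{itemize}

For $m\in\Z$, let $K_m$ be a full piece with parameters $(2^{-|m|},0)$. Let $Y$ be $\bigsqcup_mK_m$ compactified by two points $x_\pm$, corresponding to $m\to\pm\infty$. These are the only points at which a color accumulates and which are limits of non-isolated points at which no color accumulates. So the subgroup $G$ fixing both is open of index at most $2$ in $\Homeo(Y)$.

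The clopen sets missing $x_\pm$ are pieces, and from now on ``piece'' refers to these. Summing over the $K_m$ extends $r$ to an invariant measure of total mass $3$ on all clopen sets. Property (b) also holds when $B$ is a clopen neighborhood of $x_+$ or $x_-$, since $B$ is exhausted by full pieces.

Let $P$ be a clopen set containing $x_+$ but not $x_-$. For $g\in G$, define
\[ \phi(g)=\lambda(gP\setminus P)-\lambda(P\setminus gP). \]
By additivity and invariance of $\lambda$, this is a homomorphism $G\to\Z^d$ that does not depend on $P$. It vanishes on the stabilizer of each such $P$. So it is continuous, and it vanishes on swaps of pieces.

\begin{lem}\label{lem:onto}
The homomorphism $\phi$ is onto.
\end{lem}

\begin{proof}
For $\lambda\in\Z^d$, split each $K_m$ into full pieces $K_m^\pm(\lambda)$ with parameters $(2^{-|m|-1},\pm\lambda)$. The parameters of $K_m^+(\lambda)\sqcup K_{m+1}^-(\lambda)$ do not depend on $\lambda$. By (a), some $g\in G$ maps $K_m^+(0)\sqcup K_{m+1}^-(0)$ onto $K_m^+(\lambda)\sqcup K_{m+1}^-(\lambda)$ for every $m$. Taking $P=K_0^+(0)\cup\bigcup_{m\ge1}K_m\cup\{x_+\}$ shows that $\phi(g)=\lambda$.
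\end{proof}

\begin{lem}\label{lem:kernel}
The kernel of $\phi$ is CB in $G$.
\end{lem}

\begin{proof}
Let $V=G\cap G_\cQ$, where $\cQ=\{U_+,U_-,Q_1,\dots,Q_l\}$ and $x_\pm\in U_\pm$. Put $\eta=\frac1{10}\min r(U_\pm)>0$. By Lemma~\ref{lem:counts}(2), we may refine $\cQ$ so that $r(Q_i)\le\eta$ for all $i$. We must show that $\ker\phi$ is $V$-bounded.

\emph{Step 1: the swaps of pieces form a $V$-bounded set.} Since $r(Y)=3$, each such swap is a product of boundedly many swaps of pieces $A,B$ with $r(A)=r(B)\le\eta$, where each of $A$ and $B$ lies in a single part of $\cQ$. If they lie in the same part, the swap is in $V$. Suppose that they do not.

Fix full pieces $A_\pm\subset U_\pm$ with $r(A_\pm)=2\eta$. If $A\subset U_\pm$, then by (b) the piece $A_\pm$ contains a copy of $A$, and $U_\pm$ contains another copy disjoint from both. Passing through the latter moves $A$ into $A_\pm$ by an element of $V$ supported in $U_\pm$. The same applies to $B$. So the swap is $V$-conjugate to one supported in the union of two of the sets $A_+,A_-,Q_1,\dots,Q_l$. Each of these finitely many unions has $r\le4\eta$, so by (b) a fixed swap carries it into $U_+$. Conjugating by that swap gives an element of $V$.

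\emph{Step 2: each $g\in\ker\phi$ is a product of at most $2l+2$ swaps of pieces and an element of $V$.} Suppose that $g$ is the identity on $Q_1,\dots,Q_{i-1}$. By (b), $U_+\setminus gQ_i$ contains a piece homeomorphic to $Q_i$. Passing through it gives a product $h$ of two swaps that agrees with $g$ on $Q_1\cup\dots\cup Q_i$. Replace $g$ by $h^{-1}g$. After $l$ steps, $g$ is the identity outside $U_+\cup U_-$.

Put $A=U_+\setminus gU_+$ and $B=gU_+\setminus U_+$. Then $r(A)=r(B)$ by invariance of $r$, and $\lambda(A)=\lambda(B)$ because $\phi(g)=0$. Choose copies $R_\pm\subset U_\pm\cap gU_\pm$ of $R$ missing $x_\pm$. By (a), we can swap $A\sqcup R_+$ with $B\sqcup R_-$. Then swap $R_+$ with $R_-$. The product takes $U_\pm$ to $gU_\pm$ and fixes each $Q_i$, so it lies in $gV$.
\end{proof}

\begin{proof}[Proof of Theorem C(1)]
By Lemmas~\ref{lem:onto} and~\ref{lem:kernel} and (R2), $\Homeo(Y)$ is coarsely equivalent to $\Z^d$. Apply Proposition~\ref{prop:uncolor} and (R3).
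\end{proof}

\subsection{Continuum many coarse types}\label{sec:continuum}

We now prove Theorem C(2). Here every color class will be finite, and $\xi$ will control how many points of each color a bounded set of homeomorphisms can move. For $k\ge1$, put
\[ m_k=2^{2^{k^2+\xi_k}},\qquad M_k=2^{2^{k^2+k}},\qquad p_k=M_k^{\,k}\Bigl(1+\prod_{j<k}4^{p_j}\Bigr). \]
The sequence $m=(m_k)$ is increasing, and $2\le m_k\le M_k$. The sequence $p=(p_k)$ does not depend on $\xi$, and it grows faster than every power $m^l=(m_k^l)_k$.

Let $\Xi$ be generated by $p$, the sequences $m^l$ for $l\ge0$, and the finitely supported sequences. Each element is eventually nonnegative or eventually nonpositive. So $\Xi$ is closed under coordinatewise maxima, and is admissible. Put $Y_\xi=Y(2p)$, and let $X_\xi$ be the space given by Proposition~\ref{prop:uncolor}. By Lemma~\ref{lem:counts}(3), applied also to complements, two clopen subsets of a clopen set $B$ with equal counts differ by an element of $\Homeo(B)$.

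Choose a clopen set $P$ with $\nu(P)=p$. The coefficient of $p$ in $\nu(A)$ is an invariant, nonnegative, integer-valued measure that gives mass $1$ to $P$ and to its complement. It is therefore the sum of unit masses at two points $x_+\in P$ and $x_-\notin P$. Let $G$ be the open subgroup of index at most $2$ that fixes both. A clopen set missing both points has count at most $m^l$ for some $l$.

The group $G$ acts transitively, with open stabilizers, on
\[ \Omega_\xi=\{Q\subset Y_\xi\text{ clopen}:\nu(Q)=p,\ x_+\in Q\}. \]
The relations $\cE_l=\{(Q,Q'):\nu(Q\sd Q')\le m^l\}$ cover $\Omega_\xi\times\Omega_\xi$ and satisfy $\cE_l\circ\cE_l\subset\cE_{l+1}$. Give $\Omega_\xi$ the metrizable coarse structure that they define.

\begin{lem}\label{lem:xi-model}
The map $g\mapsto gP$ is a coarse equivalence $G\to\Omega_\xi$.
\end{lem}

\begin{proof}
Let $V=G\cap G_\cQ$, where $\cQ$ refines $\{P,Y_\xi\setminus P\}$. Let $U_\pm$ be the part containing $x_\pm$, and let $B$ be the union of the other parts. By Lemma~\ref{lem:orbit}, it suffices to show that $\{g:\nu(P\sd gP)\le m^l\}$ is $V$-bounded for all large $l$. So we may assume that $\nu(B)\le m^l$.

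Take $g$ in this set, and let $A=\bigcup_{Q\in\cQ}(Q\sd gQ)$. Then $A\subset B\cup gB\cup(P\sd gP)$, so $\nu(A)\le3m^l$. For $Q\in\cQ$ we have $Q\setminus A=gQ\setminus A$, and hence $\nu(Q\cap A)=\nu(gQ\cap A)$. So $g\in hV$ for some $h$ supported in $A$.

There are finitely many $k$ for which $\nu(U_+)_k$ or $\nu(U_-)_k$ is less than $10m_k^l$. Let $E$ be the union of these color classes, a finite invariant set. Let $a$ be $m^l$ with these coordinates replaced by $0$. Since $\Homeo(E)$ is finite, we may assume that $h$ is supported in $A\setminus E$, whose count is at most $3a$.

Fix clopen sets $A_\pm\subset U_\pm$ with count $3a$. An element of $\Homeo(U_+)\times\Homeo(U_-)\subset V$ carries $(A\setminus E)\cap U_\pm$ into $A_\pm$. So $h$ is $V$-conjugate to an element supported in the fixed set $B^*=(B\setminus E)\cup A_+\cup A_-$. Finally, $\nu(B^*\setminus U_+)\le4a\le\nu(U_+\setminus A_+)$, so a fixed swap in $G$ carries $B^*$ into $U_+$. Conjugating by it gives an element of $V$.
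\end{proof}

\begin{lem}\label{lem:sufficient}
If $\sup_k|\xi_k-\xi'_k|<\infty$, then $\Omega_\xi$ and $\Omega_{\xi'}$ are coarsely equivalent.
\end{lem}

\begin{proof}
Let $\Omega^0_\xi=\{Q\in\Omega_\xi:Q\sd P\text{ is finite}\}$. Its elements are the sequences of $p_k$-element subsets of the $2p_k$-element sets $E_k$ that eventually equal $P\cap E_k$. This description does not involve $\xi$. The hypothesis gives $m'\le m^b$ and $m\le (m')^b$ for some $b$, so $\Omega^0_\xi$ and $\Omega^0_{\xi'}$ are coarsely equivalent. It therefore suffices to show that $\Omega_\xi$ is coarsely equivalent to $L\times\Omega^0_\xi$.

Consider the open subgroups
\[ G_{-1}=\{g:P\sd gP\text{ is finite}\},\qquad G_l=\{g:\nu(P\sd gP)=O(m^l)\}\quad(l\ge0). \]
They increase to $G$, and $G_{-1}P=\Omega^0_\xi$. The index $[G_l:G_{l-1}]$ is countably infinite. Indeed, for each $j\ge1$ we can swap a subset of $P$ with a subset of its complement, both with count eventually equal to $jm^l$, and different $j$ give different cosets.

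Each coset $gG_{l-1}\subset G_l$ contains an element supported in a clopen set with count at most $m^{l+1}$. To find one, delete finitely many colors from $P\setminus gP$ and $gP\setminus P$, and swap what remains. Choose a set $\mathcal R_l$ of such coset representatives, containing the identity. Every $Q\in\Omega_\xi$ then has a unique expression
\[ Q=\cdots\sigma_2\sigma_1\sigma_0Q_0,\qquad Q_0\in\Omega^0_\xi,\quad\sigma_l\in\mathcal R_l, \]
with almost all $\sigma_l$ trivial. This gives a bijection $\Omega_\xi\to(\bigoplus K_\omega)\times\Omega^0_\xi$.

We have $\sigma_l=\sigma'_l$ for all $l>j$ exactly when $\nu(Q\sd Q')=O(m^j)$. In that case $\nu(Q\sd Q')$ and $\nu(Q_0\sd Q'_0)$ differ coordinatewise by at most $2\sum_{l\le j}m^{l+1}\le4m^{j+1}$. So the bijection is a coarse equivalence.
\end{proof}

\begin{lem}\label{lem:necessary}
If $\Omega_\xi$ and $\Omega_{\xi'}$ are coarsely equivalent, then $\sup_k|\xi_k-\xi'_k|<\infty$.
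\end{lem}

\begin{proof}
Let $\psi\colon\Omega_\xi\to\Omega_{\xi'}$ be a coarse equivalence, and use primes for the objects attached to $\xi'$. Choose $a$ so that $\psi$ maps $\cE_1$ into $\cE'_a$. Then choose $b\ge1$ so that the preimage of $\cE'_{a+1}$ lies in $\cE_b$. Let $k\ge b$, and put $R=m_k^b\le M_k^k$.

Fix $R$ points of color $k$ in $P$. Exchanging them with each of $\lfloor p_k/R\rfloor$ disjoint sets of $R$ points of color $k$ outside $P$ gives $\lfloor p_k/R\rfloor$ elements of $\Omega_\xi$. No two are $\cE_b$-related, and each is joined to $P$ by $R$ steps in $\cE_1$. So no two of their images are $\cE'_{a+1}$-related, and each image $Q$ satisfies $\nu(Q\sd\psi(P))\le R(m')^a$.

If $m'_j\ge2R$, then any two images differ in at most $2R(m'_j)^a\le(m'_j)^{a+1}$ points of color $j$. Any two must therefore differ in some color $j$ with $m'_j<2R$. Since $E'_j$ has $4^{p_j}$ subsets,
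\[ \prod_{j\,:\,m'_j<2R}4^{p_j}\ \ge\ \Bigl\lfloor\frac{p_k}R\Bigr\rfloor\ >\ \prod_{j<k}4^{p_j}. \]
Hence $m'_j<2R$ for some $j\ge k$. As $m'$ is increasing, $m'_k<2m_k^b\le m_k^{b+1}$. This gives $\xi'_k\le\xi_k+\log_2(b+1)$ for all $k\ge b$. The reverse bound follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem C(2)]
By Proposition~\ref{prop:uncolor} and Lemma~\ref{lem:xi-model}, $\Homeo(X_\xi)$ is coarsely equivalent to $\Omega_\xi$. It is locally CB by (R3). Lemmas~\ref{lem:sufficient} and~\ref{lem:necessary} complete the proof.
\end{proof}

\section{Looking ahead}\label{sec:ahead}

Corollary D determines the number of coarse equivalence classes of locally CB groups $\Homeo(X)$. Among the CB generated groups, we have shown only that there are infinitely many classes. The groups of Section~\ref{sec:continuum} do not help here, since each is exhausted by the proper open subgroups $G_l$ up to finite index, and so is not CB generated.

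\begin{question}
Are there uncountably many quasi-isometry classes of CB generated groups $\Homeo(X)$, with $X$ a Stone space?
\end{question}

\end{document}
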